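# A SHARP WEAK ORACLE PROPERTY FOR FIXED DESIGNS WITH WEAK SIGNALS

Claude

*Autonomous unpublished manuscript*

An estimator has the weak oracle property if it selects no noise variable and has small $L_\infty$ loss. We determine, up to a constant factor, the smallest loss at which this property is attainable. The answer holds for each deterministic design satisfying a restricted biorthogonality condition, and it is the value of an explicit convex program. No minimum signal strength is assumed, and the dimensionality may be exponential in a power of the sample size. The optimal estimator adds a nonlinear bias correction to concave regularized least squares. For a typical realization of a Gaussian design with $k\ge1$ weak coefficients, the optimal loss is of order $\sigma\{\sqrt{(\log p)/n}+(k/n)\log(e+p\log p/k^2)\}$. Once $k^2\ge p\log p$, the second term is smaller by a factor $\log p$ than the bias bound for the debiased lasso.

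**1. Introduction.** In a large regression problem some effects are usually too small to be detected. Exact recovery of the model is then impossible. One can still ask for a procedure that reports no spurious variable and estimates every coefficient accurately. This paper determines how accurate such a procedure can be for the design actually observed.

We work with the model

$$
y=X\beta_0+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2I_n),\tag{1}
$$

where $X$ is a deterministic $n\times p$ matrix with columns of norm $\sqrt n$, $\sigma$ is known, and $\beta_0$ has support $S$ of size at most $s$. Lv and Fan (2009) introduced the weak oracle property as a nonasymptotic relaxation of the oracle property of Fan and Li (2001). Their Theorem 4 shows that concave regularized least squares has a local solution that vanishes off $S$ and satisfies an $L_\infty$ bound. That bound is proportional to a bound on $\|(X_S^TX_S)^{-1}\|_\infty$. The theorem also needs a weighted irrepresentable condition and a lower bound on every nonzero coefficient.

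The case in which all nonzero coefficients exceed a large multiple of $\sigma\sqrt{(\log p)/n}$ is now well understood. Under eigenvalue conditions, computable concave methods return the oracle estimator; see C.-H. Zhang (2010), T. Zhang (2013), Fan, Xue and Zou (2014), Loh and Wainwright (2017) and Feng and Zhang (2019).

Less is known when $k$ of the coefficients fall below that level. The $L_2$ theory of concave methods [T. Zhang (2010), Feng and Zhang (2019)] leads to an $L_\infty$ bound of order $\sigma\sqrt{(1+k)(\log p)/n}$. Thresholding the debiased lasso [Zhang and Zhang (2014), Javanmard and Montanari (2014)] gives $\sigma\{\sqrt{(\log p)/n}+(s/n)\log p\}$ for typical Gaussian designs. The lower bounds of Cai and Guo (2017), Javanmard and Montanari (2018) and Xie and Huang (2026) concern random designs and sparsity below $\sqrt p$. They obtain the term $(s/n)\log p$ by varying an unknown covariance matrix. Optimality for an individual design is available for convex parameter classes [Donoho (1994), Armstrong, Kolesár and Kwon (2020)], but sparse vectors do not form such a class.

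Chen, Li, Tian and Zhu (2026) recently showed that $L_\infty$ recovery at the noise level takes about $s\log p$ observations if signal and noise are independent of a random design, and at least of order $s^2$ if both may depend on it. A guarantee in (1) that is uniform in $\beta_0$ belongs to their intermediate, partially adaptive model. Their positive result for that model uses a modified observation scheme.

We make three contributions. First, we define an index of the design and construct an estimator that has the weak oracle property at the rate given by this index. No irrepresentable condition, bound on $\|(X_S^TX_S)^{-1}\|_\infty$ or minimum signal strength is used. Second, we show that for each design under consideration no estimator does better by more than a constant factor. Third, for Gaussian designs we evaluate the rate as

$$
\sigma\left\{\sqrt{\frac{\log p}{n}}+\frac kn\log\left(e+\frac{p\log p}{k^2}\right)\right\}.\tag{2}
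$$

Relative to the debiased lasso bound, $s$ is replaced by $k$, and the logarithm in the second term disappears when $k^2\ge p\log p$.

Section 2 defines the index and states the conditions. Section 3 contains the theorems, and Section 4 describes the estimator. All proofs are in Section 5. Section 6 discusses limitations.

**2. An index of the design.** Put $A=X/\sqrt n$, $\theta=\sqrt n\beta_0/\sigma$ and $Y=y/\sigma$. Then

$$
Y=A\theta+g,\qquad g\sim N(0,I_n),\tag{3}
$$

and the columns $A_i$ are unit vectors. A loss for $\theta$ becomes a loss for $\beta_0$ on multiplication by $\sigma/\sqrt n$. The permitted failure probability is $e^{-L}$, where $L\ge2$. We write $\|\cdot\|$ for the Euclidean norm and $Z$ for a standard normal variable. Throughout, $1\le s\le p$ and $0\le k\le s$.

2.1. *A penalty on the bias.* Let

$$
\psi(x)=\exp(x^2-x^{-2}),\qquad \psi(0)=0.
$$

This function is smooth and even. It is convex because $\psi''/\psi=4x^2+2+8x^{-2}-6x^{-4}+4x^{-6}>0$. For $k\ge1$ set $B=k^2/L$ and define the norm

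$$
N(a)=k\inf\Big\{\nu>0:\sum_{i=1}^p\psi(a_i/\nu)\le B\Big\}.\tag{4}
$$

It is nondecreasing in each $|a_i|$. Since $\psi(x)\ge e^{x^2-1}$ for $x\ge1$ and $\psi(x)\le e^{1-x^{-2}}$ for $0<x\le1$, we have

$$
\frac{k\|a\|_\infty}{\sqrt{1+\log B}}\le N(a)\le k\sqrt{1+\log(pL)}\,\|a\|_\infty,\tag{5}
$$

where the first inequality requires $B\ge1$.

The linear estimator $w^TY$ of $\theta_j$ has bias $-(e_j-A^Tw)^T\theta$. We balance its standard deviation against the norm of this bias vector by defining

$$
R_j=\min_{w\in\mathbb R^n}\big\{\sqrt L\,\|w\|+N(e_j-A^Tw)\big\},\qquad R=\sqrt L+\max_jR_j.\tag{6}
$$

For $k=0$ put $R=\sqrt L$. The index $R$ depends only on $A$, $k$ and $L$.

2.2. *Regularity conditions.* Fix $\kappa\ge1$ and $\eta\in(0,1]$, and let $\delta=n^{-\eta}$.

CONDITION 1. There is an $n\times p$ matrix $W$ such that, for all $s$-sparse $u$ and $v$,

$$
\|Au\|\le\kappa\|u\|,\qquad \|Wu\|\le\kappa\|u\|,\qquad |u^T(W^TA-I)v|\le\delta\|u\|\|v\|.
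$$

CONDITION 2. $\max(2,\log p)\le L\le n^{\eta/50}$, and $n$ exceeds a sufficiently large constant $n_0(\kappa,\eta)$.

Condition 1 is a version of the restricted biorthogonality property of Lee, Bresler and Junge (2013). It holds with $W=A$ if the restricted isometry constant of order $2s$ is at most $\delta$. It holds with $W=A(A^TA)^{-1}$ for every well-conditioned design of full column rank. Theorem 3 verifies it for Gaussian designs with any well-conditioned covariance matrix. In particular, correlations among predictors need not be small.

The parameter class is

$$
\Theta(s,k)=\Big\{\theta:\ \|\theta\|_0\le s,\quad \#\{i:0<|\theta_i|<1200\kappa^2\sqrt L\}\le k\Big\}.
$$

Thus $k=0$ is a minimum signal condition, while $\Theta(s,s)$ contains every $s$-sparse vector. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $\kappa$ and $\eta$.

**3. Model selection.**

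3.1. *Nonasymptotic properties.* Let $\widehat\theta$ be the estimator defined in Section 4.

THEOREM 1 (Weak oracle property). *Under Conditions 1 and 2, for every $\theta\in\Theta(s,k)$ the following hold with probability at least $1-e^{-L}$:*

(a) (Sparsity) $\operatorname{supp}(\widehat\theta)\subset\operatorname{supp}(\theta)$;

(b) ($L_\infty$ loss) $\|\widehat\theta-\theta\|_\infty\le CR$;

(c) (Strong signals) *if $k=0$, then $\widehat\theta$ is the least squares estimator on $\operatorname{supp}(\theta)$.*

Every coefficient larger than $CR$ in absolute value is therefore selected with its correct sign. Part (c) is known from the work cited in Section 1. It is included to show that nothing is lost when all signals are strong.

3.2. *Optimality.* The next result applies to all estimators, including randomized ones and those that do not satisfy (a).

THEOREM 2 (Lower bound for each design).

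(a) *Suppose only that $A$ has unit columns, that $\|Au\|\le\kappa\|u\|$ for $k$-sparse $u$, that $k\ge k_0(\kappa)$, and that $\max(L,\log p)\le k^{1/100}$. There is $c=c(\kappa)>0$ such that, for every $j$ and every estimator $\bar\theta_j$,*

$$
\sup_{\|\theta\|_0\le k}P_\theta\big(|\bar\theta_j-\theta_j|\ge cR_j\big)>e^{-L}.
$$

(b) *Under Conditions 1 and 2, every estimator $\bar\theta$ satisfies*

$$
\sup_{\theta\in\Theta(s,k)}P_\theta\big(\|\bar\theta-\theta\|_\infty\ge cR\big)>e^{-L}.
$$

Hence the best loss for $\beta_0$ in the weak oracle property is of order $\sigma R/\sqrt n$, for each design satisfying the conditions. It does not depend on the number of strong coefficients.

3.3. *Gaussian designs.* We now evaluate $R$ for a design that is drawn once and then held fixed.

THEOREM 3 (Explicit rate). *Fix $\gamma\in(0,1)$ and $\kappa_0\ge1$. Let $X^0$ have independent $N(0,\Sigma)$ rows, where the eigenvalues of $\Sigma$ lie in $[\kappa_0^{-1},\kappa_0]$, and obtain $A$ by normalizing its columns. Suppose that*

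$$
s\le n^{1-\gamma},\qquad p\ge n^{1+\gamma},\qquad \log p\le n^{\gamma/300}.
$$

*With probability tending to one as $n\to\infty$, the following hold, with constants depending only on $\gamma$ and $\kappa_0$.*

(a) *Condition 1 holds with $\eta=\gamma/3$.*

(b) *For $L=\log p$ and all $1\le k\le s$,*

$$
R\asymp\sqrt{\log p}+\frac k{\sqrt n}\log\Big(e+\frac{p\log p}{k^2}\Big).
$$

(c) *For $L=2$, all $j$ and all $\sqrt{n/\log p}\le k\le s$, we have $R_j\ge c\,kn^{-1/2}\log(e+p/k^2)$.*

This gives (2). For example, take $p=n^{3/2}$ and $s=k=n^{4/5}$. The optimal loss is of order $\sigma n^{-1/5}$. The debiased lasso bound is $\sigma n^{-1/5}\log n$, and the bound for concave methods is $\sigma n^{-1/10}\sqrt{\log n}$.

In the range of Theorem 3, the loss $O(\sigma\sqrt{(\log p)/n})$ is attainable if and only if $k^2\log p=O(n)$. By part (c) and Theorem 2(a), this requirement remains necessary at the fixed failure probability $e^{-2}$. Taking $k=s$, we see that $L_\infty$ recovery with Gaussian noise in the partially adaptive model of Chen, Li, Tian and Zhu (2026) has sample complexity of order $s^2\log p$ in this range.

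**4. Implementation.**

4.1. *Correction functions.* Let $J=10+\lceil2/\eta\rceil$. Fix a smooth even function $\vartheta:\mathbb R\to[0,1]$ that vanishes on $[-1,1]$ and equals one outside $[-2,2]$. For $x\ge1$ put $f_x^0(z)=z$ and $\omega=x/(4J)$. For $0<x<1$ put $f_x^0(z)=z\vartheta(xz/8)$ and $\omega=1$. Define

$$
f_x(z)=f_x^0(z)-\frac1\omega\sum_{m=1}^Jc_me^{m^2\omega^2/2}\sin(m\omega z),\qquad F_x(t)=Ef_x(t+Z).\tag{7}
$$

The $c_m$ are determined by the equations $F_x^{(d)}(0)=0$, $d=1,3,\dots,2J-1$. This is a nonsingular Vandermonde system, because $Ee^{b^2/2}\sin\{b(t+Z)\}=\sin(bt)$.

For small $x$, $f_x$ is essentially a threshold rule of the kind used for linear functionals by Collier, Comminges and Tsybakov (2017) and Xie and Huang (2025). For large $x$ it uses Gaussian deconvolution, as Jin and Cai (2007) and Kotekal and Gao (2024) do for null estimation. Those papers treat sequence models. Here the vanishing derivatives of $F_x$ absorb the correlation and bias created by the design.

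4.2. *The estimator.* Let $N_0(a)=k\sqrt{2L}\|a\|_\infty$, so that $N\le N_0$ under Condition 2. Call $k$ *large* if $k>\sqrt s/\delta$, and *small* otherwise. We use the standard device of splitting the noise. Draw an independent $g_0\sim N(0,I_n)$ and set $Y'=Y+g_0$ and $Y''=Y-g_0$. These are independent $N(A\theta,2I_n)$ vectors.

ALGORITHM.

1. Set $\lambda=8\sqrt L$, $\zeta=70\kappa^2\lambda$ and $T_0=\varnothing$. For $m=1,\dots,\lfloor\log_2s\rfloor+2$, compute
$$
\theta^{(m)}\in\arg\min_u\Big\{\tfrac12\|Y'-Au\|^2+\lambda\sum_{i\notin T_{m-1}}|u_i|\Big\},\qquad T_m=\{i:|\theta_i^{(m)}|>\zeta\}.
$$
Call the last set $T$. If $|T|>3s$, return zero. Otherwise, if $k=0$, return the least squares fit of $Y$ on $A_T$.

2. For each $j$, minimize $\sqrt L\|w\|+N(a)$ subject to $a=e_j-A^Tw$ and $a_T=0$. If $k$ is small, use $N_0$ in place of $N$.

3. If $k$ is small, set $\widetilde\theta_j=w^TY''$. If $k$ is large, let $P_T$ be the projection onto the span of $A_T$, let $\varsigma=\sqrt2\kappa$, and form $z_i=W_i^T(I-P_T)Y''+\xi_i$. Here the $\xi_i$ are independent centered normal variables, chosen so that $z_i$ has variance $\varsigma^2$ given $T$. Set
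$$
\widetilde\theta_j=w^TY''+\varsigma\sum_{i:a_i\ne0}a_if_{x_i}(z_i/\varsigma),\qquad x_i=k|a_i|/N(a).
$$

4. Return $\widehat\theta_j=\widetilde\theta_j1\{|\widetilde\theta_j|>C_1R\}$, where $C_1=C_1(\kappa,\eta)$ is a sufficiently large constant.

Step 1 is the local linear approximation of Zou and Li (2008) for the concave penalty $\lambda\min(t,\zeta)$, as analyzed by T. Zhang (2010, 2013). Step 2 adapts the bias–variance programs of the debiasing literature. Given $W$, every optimization problem in the algorithm is convex.

**5. Proofs.** We write $\|U\|_{(q)}=(E|U|^q)^{1/q}$.

5.1. *Two lemmas.*

LEMMA 1. *For every $x>0$, we have $\sup_t|F_x(t)-t|\le C/x$ and $F_x^{(d)}(0)=0$ for $0\le d<2J$. Moreover, the envelope*

$$
G_x(z)=x\max_{1\le d\le2J}\sup_{|t|\le2}|f_x^{(d)}(z+t)|
$$

*satisfies $\sup_zG_x(z)\le Ce^{x^2/16}$ and $EG_x(Z)+EG_x(Z)^2\le C\psi(x)$.*

PROOF. Odd derivatives vanish at zero by construction, and even ones vanish because $F_x$ is odd.

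For $x\ge1$ the $c_m$ do not depend on $x$, and $F_x(t)=t-\omega^{-1}\sum_mc_m\sin(m\omega t)$. Also $G_x\le Cx^{2J}e^{x^2/32}\le Ce^{x^2/16}$. The claims follow since $\psi(x)\ge e^{x^2-1}$.

For $x<1$ we have $|f_x^0(z)-z|\le16/x$. The derivatives of $f_x^0$ of orders $1,\dots,2J$ are bounded by $C1\{|z|\ge8/x\}$. Hence $|c_m|\le Ce^{-32/x^2}$ and

$$
G_x(z)\le C1\{|z|\ge6/x\}+Ce^{-32/x^2}.
$$

The claims follow since $\psi(x)\ge e^{-1/x^2}$. $\square$

The second lemma is used for both the upper and the lower bound. Let $w_1,\dots,w_p$ be unit vectors with $\|\sum_iu_iw_i\|\le\kappa\|u\|$ for all $k$-sparse $u$. Equivalently,

$$
\sum_{i\in I}\langle w_i,h\rangle^2\le\kappa^2\|h\|^2\quad\text{for all }h\text{ and all }|I|\le k.\tag{8}
$$

Let $g$ be standard Gaussian and put $Z_i=\langle w_i,g\rangle$. If a closed set $\mathcal G$ has Gaussian measure at least $1/2$, Gaussian isoperimetry gives a decomposition

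$$
g=g'+h,\qquad g'\in\mathcal G,\qquad P(\|h\|>t)\le e^{-t^2/2}.\tag{9}
$$

LEMMA 2. *Let $k\ge k_0(\kappa)$, $\log p\le k^{1/100}$ and $2\le q\le k^{1/50}$. For smooth functions $\phi_i$ put $D_i(z)=\sup_{|t|\le k^{-1/16}}|\phi_i^{(20)}(z+t)|$. Suppose that, for some $V>0$,*

$$
\begin{gathered}
\sum_iED_i(Z)^2\le V^2,\qquad \sup_{i,z}D_i(z)\le Vk^{-1/4},\\
\sum_iED_i(Z)\le Vk^2,\qquad \sum_i\sum_{d=0}^{19}|E\phi_i^{(d)}(Z)|\le Vk^{-1/4}.
\end{gathered}\tag{10}
$$

*Then $\|\sum_i\phi_i(Z_i)\|_{(q)}\le C(\kappa)V\sqrt q$.*

PROOF. Take $V=1$ and let $\Phi(g)=\sum_i\phi_i(Z_i)$. Let $\mathcal P_d$ be the set of partitions of $\{1,\dots,d\}$. For a tensor $M$ of order $d$ and $\mathcal J\in\mathcal P_d$, let $\|M\|_{\mathcal J}$ be the supremum of its inner products with products of tensors of Euclidean norm one, one for each block of $\mathcal J$. Theorem 1.2 of Adamczak and Wolff (2015), for the Gaussian measure, states that

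$$
\|\Phi-E\Phi\|_{(q)}\le C\sum_{\mathcal J\in\mathcal P_{20}}q^{|\mathcal J|/2}\big\|\|\nabla^{20}\Phi\|_{\mathcal J}\big\|_{(q)}
+C\sum_{d=1}^{19}\sum_{\mathcal J\in\mathcal P_d}q^{|\mathcal J|/2}\|E\nabla^d\Phi\|_{\mathcal J}.\tag{11}
$$

Here $\nabla^d\Phi=\sum_i\phi_i^{(d)}(Z_i)w_i^{\otimes d}$. By (10), both $|E\Phi|$ and the last term of (11) are at most $Cq^{10}k^{-1/4}\le C$.

Put $b_i=\phi_i^{(20)}(Z_i)$. By Markov's inequality, (9) applies to

$$
\mathcal G=\Big\{\sum_iD_i(Z_i)^2\le4,\ \sum_iD_i(Z_i)\le4k^2\Big\}.
$$

If $\|h\|\le k^{1/16}$, then by (8) at most $\kappa^2k^{1/4}$ indices have $|\langle w_i,h\rangle|>k^{-1/16}$. All other indices satisfy $|b_i|\le D_i(\langle w_i,g'\rangle)$. On this event, therefore,

$$
\|b\|^2\le5,\qquad \|b\|_1\le5k^2,\qquad \|b\|_\infty\le k^{-1/4}.\tag{12}
$$

The complementary event contributes at most $Cq^{10}p\exp\{-k^{1/8}/(2q)\}\le C$ to (11).

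By (8), each row of the matrix $(\langle w_i,w_{i'}\rangle)$ has fewer than $k$ entries exceeding $\kappa/\sqrt k$ in absolute value, and their squares sum to at most $\kappa^2$. Apply the Schur test to those entries and bound the others directly. For $d\ge2$ and every vector $u$, this gives

$$
\Big\|\sum_iu_iw_i^{\otimes d}\Big\|^2=\sum_{i,i'}u_iu_{i'}\langle w_i,w_{i'}\rangle^d\le\kappa^2\|u\|^2+(\kappa^2/k)^{d/2}\|u\|_1^2.\tag{13}
$$

Under (12), the norm of $\nabla^{20}\Phi$ for the partition with one block is thus at most $C$.

For any other partition, merge the blocks into two groups of sizes $d$ and $20-d$, with $10\le d\le19$. The norm is at most

$$
\sup_{\|U\|=1}\Big\|\sum_ib_i\alpha_iw_i^{\otimes d}\Big\|,\qquad \alpha_i=\langle w_i^{\otimes(20-d)},U\rangle.
$$

A Schur product with a correlation matrix does not increase the operator norm, so tensor powers of the $w_i$ also satisfy (8). The $k$ largest $\alpha_i^2$ therefore sum to at most $\kappa^2$, and each of the others is at most $\kappa^2/k$. It follows that

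$$
\|(b_i\alpha_i)_i\|\le\kappa\|b\|_\infty+\kappa k^{-1/2}\|b\|\le Ck^{-1/4},\qquad \|(b_i\alpha_i)_i\|_1\le5k^2.
$$

By (13), the norm is at most $Ck^{-1/4}$. Substitution in (11) gives the bound $C\sqrt q+Cq^{10}k^{-1/4}+C\le C\sqrt q$. $\square$

5.2. *Proof of Theorem 1.* Write $[u]=\|u\|+\|u\|_1/\sqrt s$. If $u$ is split into blocks of size $s$ in decreasing order of magnitude, the norms of the blocks sum to at most $[u]$. Condition 1 therefore gives, for all $u$ and $v$,

$$
|u^T(W^TA-I)v|\le\delta[u][v],\qquad \|u\|^2\le\kappa[u]\|Au\|+\delta[u]^2.\tag{14}
$$

Since $\delta$ is small,

$$
\|u\|\le7\kappa\|Au\|\quad\text{whenever }\|u\|_1\le5\sqrt s\|u\|.\tag{15}
$$

For $s$-sparse $u$, Condition 1 directly gives $\|u\|\le2\kappa\|Au\|$. In particular $s\le n$.

*Step 1: the selected set.* Let $\theta^o$ be the least squares fit of $Y'$ on $A_S$, and let $r=A^T(Y'-A\theta^o)$. Then $r_S=0$. The coordinates of $r$ and of $\theta^o-\theta$ are centered normal, with variances at most $2$ and $8\kappa^2$, respectively. Outside an event of probability $4pe^{-4L}$,

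$$
\|r\|_\infty\le\lambda/2,\qquad \|\theta^o-\theta\|_\infty\le\kappa\lambda.\tag{16}
$$

Assume (16). Put $d_m=|S\triangle T_m|$ and $h=\theta^{(m)}-\theta^o$. Taking the inner product of the optimality condition for $\theta^{(m)}$ with $h$ yields

$$
\|Ah\|^2+\frac\lambda2\|h_{(S\cup T_{m-1})^c}\|_1\le\lambda\|h_{S\triangle T_{m-1}}\|_1\le\lambda\sqrt{d_{m-1}}\|h\|.
$$

If $d_{m-1}\le2s$, this implies $\|h\|_1\le(\sqrt3+2\sqrt2)\sqrt s\|h\|$. By (15), $\|h\|\le49\kappa^2\lambda\sqrt{d_{m-1}}$.

All but at most $k$ indices in $S$ have $|\theta_i^o|\ge2\zeta$. So all but at most $k$ indices in $S\triangle T_m$ have $|h_i|\ge\zeta$, and

$$
d_m\le k+\|h\|^2/\zeta^2\le k+d_{m-1}/2.
$$

As $d_0\le s$, induction gives $d_m\le2s$ and $d_m\le2k+s2^{-m}$. Being integers, the last two $d_m$ are at most $2k$. At the last iteration, $|\theta_i|\le\zeta+\kappa\lambda+|h_i|$ for $i\in S\setminus T$. Hence

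$$
|S\triangle T|\le2k,\qquad \|\theta_{T^c}\|\le C\sqrt{kL},\qquad \|\theta_{T^c}\|_1\le Ck\sqrt L.\tag{17}
$$

If $k=0$, then $T=S$, and a Gaussian tail bound for the least squares estimator proves the theorem. From now on let $k\ge1$, and condition on a value of $Y'$ satisfying (16).

*Step 2: the weights.* Let $V_j$ be the minimum in step 2 of the algorithm. We claim that, for any $|T|\le3s$,

$$
V_j\le C\sqrt L\ \text{ if $k$ is small},\qquad V_j\le2R_j\ \text{ if $k$ is large}.\tag{18}
$$

The program is feasible because $A_T$ has full column rank by (15). By convex duality, $V_j$ is the maximum of $v_j$ over all $v$ such that

$$
\|Av\|\le\sqrt L,\qquad \langle v,a\rangle\le N(a)\ \text{ whenever }a_T=0,\tag{19}
$$

with $N_0$ in place of $N$ for small $k$. With $T=\varnothing$ and the norm $N$, the same formula represents $R_j$.

In either case, (19) implies $\|v_{T^c}\|_1\le k\sqrt{2L}$. Put $\Gamma=\sqrt L\max(k/\sqrt s,1/\delta)$. Then $\|Av\|\le\delta\Gamma$ and $[v]\le3(\|v\|+\Gamma)$. By (14), $\|v\|^2\le12\kappa\delta(\|v\|+\Gamma)^2$, so $\|v\|\le C\sqrt\delta\,\Gamma$.

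For small $k$ we have $\delta\Gamma=\sqrt L$, and

$$
v_j=W_j^TAv-e_j^T(W^TA-I)v\le\kappa\sqrt L+C\delta\Gamma\le C\sqrt L.
$$

For large $k$, Condition 2 gives $B\ge1$ and

$$
\|v_T\|_1\le\sqrt{3s}\|v\|\le Ck\sqrt{\delta L}\le k/\sqrt{1+\log B}.
$$

By (5) and (19), $\langle v,a\rangle\le2N(a)$ for every $a$. Thus $v/2$ is feasible in the dual representation of $R_j$. This proves (18).

Now $w^TY''$ has mean $\theta_j-a^T\theta$ and variance $2\|w\|^2$. Outside an event of probability $2e^{-4L}$, it is within $4V_j$ of its mean. For small $k$, (17) gives $|a^T\theta|\le CN_0(a)\le CV_j$, and so $|\widetilde\theta_j-\theta_j|\le CR$.

*Step 3: the correction.* Let $k$ be large and $a\ne0$. Since $s\ge k$, we have $k>n^{2\eta}$, and hence $L\le k^{1/100}$.

Choose $u$ with $u_{T^c}=\theta_{T^c}$ and $Au=(I-P_T)A\theta$. It is $3s$-sparse, and $\|Au\|\le\kappa\|\theta_{T^c}\|$. By (15) and (17), $\|u\|\le C\sqrt{kL}$. Put $b=(W^TA-I)u$. By (14),

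$$
\|b_I\|\le C\delta\sqrt{kL}\quad\text{for }|I|\le3s.\tag{20}
$$

Because $\delta L$ is small, fewer than $k$ indices have $|b_i|>\sqrt\delta$.

For $i\notin T$ we can write $z_i/\varsigma=t_i+Z_i$, where $t_i=(\theta_i+b_i)/\varsigma$. The $Z_i$ are standard normal and have the form required by Lemma 2, with $\sqrt2$ in place of $\kappa$. The correction in the algorithm differs from $a^T\theta$ by $\varsigma N(a)\Xi/k$, where

$$
\Xi=\sum_{i:a_i\ne0}\operatorname{sgn}(a_i)\,x_i\{f_{x_i}(t_i+Z_i)-\theta_i/\varsigma\}.
$$

It suffices to show that $|\Xi|\le Ck$. By (4), $\sum_i\psi(x_i)=B$, so $\max_ix_i^2\le1+\log B$.

Let $\mathcal E$ consist of the indices in this sum for which $\theta_i\ne0$ or $|b_i|>\sqrt\delta$. Then $|\mathcal E|\le3k$. By Lemma 1 and (20), the mean of the sum over $\mathcal E$ has absolute value at most

$$
C|\mathcal E|+\max_ix_i\,\|b_{\mathcal E}\|_1\le Ck+Ck\delta\sqrt{L\log n}\le Ck.
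$$

As a function of the underlying standard Gaussian vector, this sum has Lipschitz constant at most $C\sqrt k(eB)^{1/16}\le Ck^{5/8}$. It is therefore at most $Ck$ in absolute value outside an event of probability $2e^{-4L}$.

The remaining indices have $\theta_i=0$ and $|t_i|\le\sqrt\delta$. For them take $\phi_i(z)=\operatorname{sgn}(a_i)x_if_{x_i}(z+t_i)$, and set $\phi_i=0$ for all other indices. Lemma 1 gives

$$
\sum_iED_i(Z)^2+\sum_iED_i(Z)\le CB,\qquad \sup_{i,z}D_i(z)\le Ck^{1/8}.
$$

For $0\le d\le19$, Taylor's theorem and Lemma 1 give

$$
|E\phi_i^{(d)}(Z)|=x_i|F_{x_i}^{(d)}(t_i)|\le C\delta^{(2J-19)/2}\psi(x_i)\le Cn^{-2}\psi(x_i).
$$

These terms sum to at most $C$, since $B\le n^2$. Thus (10) holds with $V=Ck/\sqrt L$. Lemma 2 with $q=4L$ and Markov's inequality bound the remaining sum by $Ck$ outside an event of probability $e^{-4L}$.

A union bound over $j$ now shows that $\|\widetilde\theta-\theta\|_\infty\le C_1R$ outside an event of total probability at most $9pe^{-4L}\le e^{-L}$. Thresholding at $C_1R$ removes every zero coordinate and at most doubles the bound. $\square$

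5.3. *Proof of Theorem 2.* For part (a) we use moment matching, a technique of Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). The likelihood does not factor over coordinates, so we compare the two hypotheses along a path of compound Poisson priors. Constants in part (a) depend only on $\kappa$.

*Step 1: a least favorable direction.* By duality there is $v$ with $v_j=R_j>0$, $\|Av\|\le\sqrt L$ and $\langle v,a\rangle\le N(a)$ for all $a$. By (5), $\|v\|_1\le k\sqrt{1+\log(pL)}$.

Maximize $\langle v,a\rangle$ subject to $\sum_i\psi(a_i)\le B$, and let $x_i$ be the absolute values of the coordinates of a maximizer. The Lagrange conditions give $\sum_i\psi(x_i)=B$ and $|v_i|=\alpha\psi'(x_i)$ for some $\alpha>0$. Put $\pi_i=|v_i|x_i$. Then $\sum_i\pi_i\le k$. Since $x\psi'(x)=2(x^2+x^{-2})\psi(x)\ge4\psi(x)$, we get $\alpha\le L/(4k)$. For $v_i\ne0$, therefore,

$$
\pi_i\le(L/k)(x_i^2+x_i^{-2})\psi(x_i).\tag{21}
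$$

Let $\mathcal H=\{j\}\cup\{i:\pi_i>4\}$, so that $|\mathcal H|\le k/4+1$. Let $\mathcal I=\operatorname{supp}(v)\setminus\mathcal H$. All sums over $i$ in the rest of part (a) are over $\mathcal I$. On this set $|v_i|\le4$: we have $|v_i|\le\pi_i$ if $x_i\ge1$, and $|v_i|\le\alpha\psi'(1)\le L/k$ otherwise.

*Step 2: matching moments.* Put

$$
K_i=\lceil20(1+x_i^2)\rceil,\qquad M_i=(x_i+x_i^{-1})/40.
$$

Since $400M_i^2\le(x_i^2+x_i^{-2})/2$, (21) implies

$$
\pi_i2^{-K_i}e^{400M_i^2}\le CL/k.\tag{22}
$$

Bernstein's inequality states that $|P'(0)|\le(K_i/M_i)\sup_{[-M_i,M_i]}|P|$ for polynomials $P$ of degree at most $K_i$. By the Hahn–Banach and Riesz theorems, there is a signed measure $\Delta_i$ on $[-M_i,M_i]$ such that

$$
\int P\,d\Delta_i=v_iP'(0)\ \text{ for }\deg P\le K_i,\qquad |\Delta_i|(\mathbb R)\le840\pi_i.\tag{23}
$$

Define

$$
H_i(z)=\int e^{uz-u^2/2}\,d\Delta_i(u)-v_iz.
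$$

By (23), $H_i(z)$ is the integral of the remainder in the Taylor expansion of $u\mapsto e^{uz-u^2/2}$ to degree $K_i$. Cauchy's estimate on the circle $|u|=2M_i$ bounds this remainder by $2^{-K_i}e^{2M_i|z|+2M_i^2}$, also for complex $z$. A second application of Cauchy's estimate, now in $z$, gives

$$
\max_{0\le d\le20}\sup_{|t|\le1}|H_i^{(d)}(z+t)|\le C\pi_i2^{-K_i}e^{2M_i|z|+3M_i^2}.\tag{24}
$$

*Step 3: two moment bounds.* Let $Z_i=A_i^Tg$, $\tau=4\sqrt{\log k}$ and $\tau_i=8M_i+2\tau$. Choose smooth cutoffs $0\le\chi_i\le1$ that equal one on $[-\tau_i,\tau_i]$, vanish outside $[-\tau_i-1,\tau_i+1]$, and have uniformly bounded derivatives up to order 20. Put

$$
Q=\sum_i(\pi_i+|v_i|)(|Z_i|-\tau)_+^2.
$$

We claim that

$$
\Big\|\sum_i(\chi_iH_i)(Z_i)\Big\|_{(L)}\le CL,\qquad \|Q\|_{(L)}\le CL.\tag{25}
$$

For the first bound, we verify the four inequalities in (10) for $\phi_i=\chi_iH_i$ and $V=C\sqrt L$.

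(i) By (24) and (22),

$$
\sum_iED_i(Z)^2\le C\sum_i\pi_i^24^{-K_i}e^{14M_i^2}\le C(L/k)\sum_i\pi_i\le CL.
$$

(ii) Use (24) on $|z|\le\tau_i+1$, together with $4M_i\tau\le256M_i^2+(\log k)/4$. This gives

$$
\sup_zD_i(z)\le Ck^{1/4}\pi_i2^{-K_i}e^{276M_i^2}\le CLk^{-3/4}.
$$

(iii) If $M_i\le k^{1/50}$, differentiate under the integral defining $H_i$ and use $Ee^{uZ-u^2/2}=1$. We obtain

$$
ED_i(Z)\le C\{\pi_i(1+M_i)^{20}e^{M_ik^{-1/16}}+|v_i|\}\le C(\pi_ik^{2/5}+|v_i|).
$$

Otherwise, (22) and (24) give $ED_i(Z)\le Ce^{-M_i^2}\le C/p$. The total is at most $Ck^2$.

(iv) Let $\mathrm{He}_d$ be the probabilists' Hermite polynomial. For $d\le19$, (23) gives

$$
EH_i(Z)\mathrm{He}_d(Z)=\int u^d\,d\Delta_i-v_i1\{d=1\}=0.
$$

Gaussian integration by parts, Hölder's inequality and (24) now yield

$$
|E\phi_i^{(d)}(Z)|=\big|E\{(1-\chi_i)H_i\mathrm{He}_d\}(Z)\big|\le C\pi_ie^{7M_i^2-\tau_i^2/8}\le C\pi_ik^{-8}.
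$$

Lemma 2 with $q=L$ proves the first bound in (25).

For the second, note that the weights in $Q$ are at most 8 and sum to at most $k^2$. By Markov's inequality, (9) applies to

$$
\mathcal G=\Big\{\sum_i(\pi_i+|v_i|)(|Z_i|-\tau+1)_+^2\le1\Big\}.
$$

Using (8), we find

$$
Q\le2+16\sum_i(A_i^Th)^21\{|A_i^Th|>1\}\le2+16\kappa^2\|h\|^2+16p\|h\|^21\{\kappa^2\|h\|^2\ge k\}.
$$

The tail bound in (9) and the assumption $\max(L,\log p)\le k^{1/100}$ give $\|Q\|_{(L)}\le CL$.

*Step 4: a path of priors.* Regard the $\Delta_i$ as one signed measure $\Delta$ on $\mathcal I\times\mathbb R$. Let $\epsilon\in(0,1)$ be a small constant. For $t\in[0,1]$, let $\Pi_t$ be a Poisson process, independent of $g$, with intensity

$$
\Lambda_t=2\epsilon|\Delta|+\epsilon^2t\Delta,\qquad\text{so that}\qquad \epsilon|\Delta|\le\Lambda_t\le3\epsilon|\Delta|.
$$

Set

$$
\theta_t=\epsilon^2t\,v_{\mathcal H}+\sum_{(i,u)\in\Pi_t}ue_i,\qquad Y_t=A\theta_t+g.
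$$

The $j$th coordinate of $\theta_t$ equals $\epsilon^2tR_j$. For small $\epsilon$, the expected number of Poisson points is at most $k/8$. Their number then exceeds $k/2$ with probability at most $e^{-k/4}\le e^{-L}$. Outside that event $\theta_t$ is $k$-sparse.

Suppose that (a) fails for $\bar\theta_j$ with $c=\epsilon^2/2$. Let $\varphi(Y)$ be the conditional probability, given $Y$, that $\bar\theta_j\ge\epsilon^2R_j/2$, and let $m(t)=E\varphi(Y_t)$. Then $m(0)\le2e^{-L}$ and $m(1)\ge1-2e^{-L}$. Since $L\ge2$,

$$
m(1)^{1/L}-m(0)^{1/L}>0.3.\tag{26}
$$

Each $Y_t$ has a positive density, so $m(t)>0$ for all $t$.

We use two standard identities for finite Poisson processes, the perturbation formula and the Mecke equation [Last and Penrose (2018), Chapters 19 and 4]. For bounded $f$, they read

$$
\begin{aligned}
\frac d{dt}Ef(\Pi_t)&=\epsilon^2\int E\{f(\Pi_t+\delta_z)-f(\Pi_t)\}\,d\Delta(z),\\
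E\sum_{z\in\Pi_t}f(z,\Pi_t)&=\int Ef(z,\Pi_t+\delta_z)\,d\Lambda_t(z),
\end{aligned}
$$

where $\delta_z$ is a point mass. A Gaussian change of measure gives $E\varphi(Y_t+uA_i)=E\varphi(Y_t)e^{uZ_i-u^2/2}$, and each $\Delta_i$ has total mass zero. Differentiating both the intensity and the drift, we obtain

$$
m'(t)=\epsilon^2E\Big[\varphi(Y_t)\Big\{\langle Av,g\rangle+\sum_iH_i(Z_i)\Big\}\Big].\tag{27}
$$

It remains to control the parts of $H_i$ removed by the cutoff. We have

$$
|(1-\chi_i)H_i|(Z_i)\le1\{|Z_i|>\tau_i\}\Big\{|v_iZ_i|+\int e^{uZ_i-u^2/2}\,d|\Delta_i|(u)\Big\}.
$$

The terms involving $|v_iZ_i|$ sum to at most $Q$. For the integrals, reverse the change of measure and note that $|Z_i+u|>\tau_i$ implies $|Z_i|>2\tau$. The Mecke equation gives

$$
\begin{aligned}
&\epsilon\sum_i\int E\big[\varphi(Y_t)1\{|Z_i|>\tau_i\}e^{uZ_i-u^2/2}\big]\,d|\Delta_i|(u)\\
&\qquad\le\int E\big[\varphi(Y_t+uA_i)1\{|Z_i|>2\tau\}\big]\,d\Lambda_t(i,u)=E\varphi(Y_t)U_t,
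\end{aligned}
$$

where $U_t$ counts the points $(i,u)\in\Pi_t$ with $|Z_i|>2\tau$. Given $g$, this count is Poisson with mean at most $CQ$. A Poisson variable $U$ with mean $\mu$ has $\|U\|_{(L)}\le C(\mu+L)$. Hence $\|U_t\|_{(L)}\le CL$ by (25).

Also $\|\langle Av,g\rangle\|_{(L)}\le L$. Apply Hölder's inequality in (27), using (25) and $0\le\varphi\le1$. The result is

$$
|m'(t)|\le C\epsilon L\,m(t)^{1-1/L},
$$

with $C$ independent of $\epsilon$. Thus $m(1)^{1/L}-m(0)^{1/L}\le C\epsilon$. This contradicts (26) for small $\epsilon$ and proves (a).

For (b), let $b_0=1200\kappa^2\sqrt L$. Both $b_0e_1$ and $(b_0+\sqrt L)e_1$ belong to $\Theta(s,k)$. Any test between them has an error probability of at least $P(Z>\sqrt L/2)>e^{-L}$. This gives the lower bound $\sqrt L/2$, which suffices for $k=0$. It also suffices for small $k\ge1$, because (18) with $T=\varnothing$ and $N\le N_0$ give $R\le C\sqrt L$. For large $k$ we have $k>n^{2\eta}$, so part (a) applies and supplies the bound $c\max_jR_j$. $\square$

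5.4. *Proof of Theorem 3.* Each event used below has probability tending to one.

*Part* (a). Write $X^0=G\Sigma^{1/2}$, where $G$ has independent standard normal entries. Then $A=n^{-1/2}X^0D$, where $D$ is diagonal with entries between two positive constants. Take $W=n^{-1/2}X^0\Sigma^{-1}D^{-1}$.

Consider the subspaces spanned by $s$ columns of $\Sigma^{1/2}$ and $s$ columns of $\Sigma^{-1/2}$. There are at most $p^{2s}$ of them. The Gaussian singular value bound and a union bound show that $n^{-1/2}G$ is an isometry on each, up to relative error $C\sqrt{s(\log p)/n}=o(n^{-\gamma/3})$. Polarization gives Condition 1.

*Upper bound in* (b). Take $w=W_j/(A_j^TW_j)$ and $a=e_j-A^Tw$. Then $\|w\|\le C$ and $a_j=0$. The vector $r=X^0\Sigma^{-1}e_j$ is independent of the columns $X_i^0$, $i\ne j$. Hence $|a_i|\le C|\xi_i|/\sqrt n$, where

$$
\xi=(r^TX_i^0/\|r\|)_{i\ne j}\sim N(0,\Sigma_{-j,-j}).
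$$

We have $\|\xi\|_\infty\le C\sqrt{\log p}$ simultaneously for all $j$. If $k<\sqrt{n/\log p}$, (5) gives $R\le C\sqrt{\log p}$, and both sides of (b) are of order $\sqrt{\log p}$.

Now let $k\ge\sqrt{n/\log p}$, so that $B\ge e$. For $\mu\ge4$,

$$
z^2/\mu^2-\mu^2/z^2-z^2/2\le-z^2/4-\mu/2,
$$

and hence $E\psi(Z/\mu)\le Ce^{-\mu/2}$. By Markov's inequality, $N(\xi)$ has a median of at most $Ck\log(e+p/B)$.

The inequality $\psi(x)\le x^2e^{x^2}$ shows that $N(u)\le k\sqrt{2/\log B}\,\|u\|$ for all $u$. By Gaussian concentration, with probability at least $1-p^{-4}$,

$$
N(\xi)\le Ck\Big\{\log(e+p/B)+\sqrt{\frac{\log p}{\log B}}\Big\}\le Ck\log(e+p/B).
$$

The last step follows by treating $B\ge\sqrt p$ and $B<\sqrt p$ separately. A union bound over $j$ and $k$ proves the upper bound.

*Lower bounds in* (b) *and* (c). Let $k\ge\sqrt{n/\log p}$ and $L\in\{2,\log p\}$. We first show that, simultaneously for all unit vectors $w$ and all integers $1\le t\le\sqrt{\gamma(\log p)/4}$,

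$$
\#\{i:|A_i^Tw|\ge ct/\sqrt n\}\ge cpe^{-t^2}.\tag{28}
$$

We may write $X^0=X'+\kappa_0^{-1/2}G'$, where $G'$ is standard Gaussian and independent of $X'$. Given $X'$, the variables $w^TX_i^0$ are independent. Each exceeds $t/\sqrt{\kappa_0}$ in absolute value with probability at least $P(|Z|>t)\ge ce^{-t^2}$. Since $pe^{-t^2}\ge np^{\gamma/4}$, Chernoff's bound can be summed over $t$ and over a $1/n$-net of the sphere with at most $(3n)^n$ points. The columns of $X^0$ have norm at most $C\sqrt n$, so (28) follows.

Take any $w$ and let $a=e_j-A^Tw$. It suffices to show that

$$
\mu:=\sqrt n\,N(a)/k\ge c\log(e+p/B).
$$

If $|a_j|>1/2$, this follows from (5) and $\log p\le n^{1/300}$. Otherwise $\|w\|\ge1/2$, and (4) and (28) give

$$
cpe^{-t^2}\psi(ct/\mu)\le B\tag{29}
$$

for every admissible $t$. Choose the largest such $t$. Then $\psi(ct/\mu)\le B\le p^2$, so $\mu\ge c$. This suffices when $p/B$ is bounded.

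When $p/B$ exceeds a large constant, choose $t=\lfloor\sqrt{\gamma\log(p/B)/4}\rfloor$. Then (29) gives $\psi(ct/\mu)\le(B/p)^{1/2}$. Since $\psi(x)\ge e^{-1/x^2}$, we conclude that $\mu\ge ct\sqrt{\log(p/B)}\ge c\log(p/B)$. $\square$

**6. Discussion.** For each design satisfying Conditions 1 and 2, the convex program (6) determines the best loss in the weak oracle property up to a constant factor. The result covers every number of weak coefficients from $0$ to $s$.

Its scope has several limits. Condition 1 is uniform over supports, so it is not implied by the conditions of Lv and Fan (2009), which concern a local solution at one given support. It is also stronger than a restricted eigenvalue condition. Theorem 2(a) needs only an upper sparse eigenvalue bound, but we do not know whether $R$ is attainable when Condition 1 is replaced by eigenvalue bounds alone.

The estimator uses $\sigma$, the constants in Condition 1 and upper bounds $s$ and $k$, and its correction relies on Gaussian noise. Any matrix $W$ satisfying Condition 1 may be used, but we give no efficient method for finding one for a general design. The numerical constants and the exponent in Condition 2 were not optimized, and we make no claim about performance at moderate sample sizes.
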